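\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}

\title{Mass, capacity and global estimates for the Szeg\"o-Weinberger profile in asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

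\begin{document}
\maketitle

\begin{abstract}
The Szeg\"o-Weinberger profile of a Riemannian manifold is the supremum of the first nonzero Neumann eigenvalue over domains of a given volume. We find its sharp expansion at large volume on every asymptotically flat manifold of dimension $N\ge3$, with no sign condition on the curvature. The first correction to the Euclidean profile is an explicit combination of the ADM mass and the capacity between the ends. The capacity appears because almost optimal domains store part of their volume in the other ends. In dimension three we also prove an inequality valid at all volumes. If the scalar curvature is nonnegative and the mass is $m$, then outside a region with boundary area at most $Cm^2$ the Szeg\"o-Weinberger inequality holds up to the factor $1+Cm\,v^{-1/3}$. The constant is universal and the order of the error is optimal.
\end{abstract}

\section{Introduction}

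Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $N$ without boundary. A \emph{domain} is a bounded connected open set $\Om\subset\M$ with Lipschitz boundary. We write $|\Om|_g$ for its volume and $\mu_2(\Om)$ for the first nonzero Neumann eigenvalue of $-\Delta_g$ in $\Om$. The \emph{Szeg\"o-Weinberger profile} is
$$
SW_\M(v)=\sup\{\mu_2(\Om):\ \Om\subset\M,\ |\Om|_g=v\}.
$$
Let $B\subset\R^N$ be the unit ball, and put $\omega=N|B|$ and $\mu=\mu_2(B)$. The theorem of Szeg\"o \cite{Sz} and Weinberger \cite{We} reads
$$
SW_{\R^N}(v)=\mu R^{-2},\qquad\text{where } v=|B|R^N .
$$
Sharp analogues hold in hyperbolic space, in the hemisphere and, with restrictions, in rank one symmetric spaces \cite{AB,AS}. Under a lower Ricci bound there are estimates with non-sharp constants \cite{CM}. Fall and Weth \cite{FW} discovered that on small scales the profile is governed by the scalar curvature $S$. For domains confined to a small ball around a point $y_0$, its ratio to the Euclidean profile is $1-\gamma_NS(y_0)R^2$ up to a smaller error, with an explicit $\gamma_N<0$.

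We ask what becomes of this relation when the domains are neither small nor confined. A natural setting is that of asymptotically flat manifolds, where scalar curvature has a global counterpart, the mass. Let $N\ge3$. We call $\M$ \emph{asymptotically flat} if $S\in L^1(\M)$ and the complement of a compact set is a disjoint union of ends $E_1,\dots,E_L$, each of which has coordinates in the exterior of a ball of $\R^N$ such that
\begin{equation}\label{eq:AF}
|\de^l(g_{ij}-\delta_{ij})|=O(|x|^{-\tau-l})\quad\text{for } l=0,1,2,\qquad \tau>\frac{N-2}2 .
\end{equation}
The ADM mass of an end, see \cite{Ba}, is
$$
m=\frac1{2(N-1)\omega}\lim_{r\to\infty}\int_{|x|=r}(\de_jg_{ij}-\de_ig_{jj})\frac{x^i}{r}\,d\sigma ,
$$
and $m_i$ denotes the mass of $E_i$. The capacity of $E_i$ relative to the other ends is
$$
c_i=\frac{2\,\cC_i}{(N-2)\omega},\qquad \cC_i=\inf\int_\M|\n\phi|^2dv_g .
$$
The infimum is over Lipschitz functions which, outside a compact set, equal $0$ in $E_i$ and $1$ in the other ends. Thus $c_1=0$ if $L=1$, while $c_i=m_i$ in the two-ended Schwarzschild manifold.

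The eigenfunctions belonging to $\mu$ are $\vp(|x|)x_a/|x|$, $a=1,\dots,N$. We take $\vp\ge0$ with $\int_0^1\vp^2t^{N-1}dt=1$, and set $\vp(t)=\vp(1)$ for $t>1$. Define
\begin{equation}\label{eq:W}
W(t)=\frac12\int_t^1\frac{s^2-t^2}{s}\Bigl(\frac{\vp(s)^2}{s^2}-\vp'(s)^2\Bigr)ds\quad\text{for }t\le1,\qquad W(t)=0\quad\text{for }t>1 .
\end{equation}
This function is positive and strictly decreasing on $[0,1)$. Our first main result is the following.

\begin{thm}\label{th:1}
Let $\M$ be asymptotically flat of dimension $N\ge3$, and put
$$
\Theta_i(t)=\frac{2(N-1)}{\mu}\,m_i\,W(t)+\frac{N-2}{\mu}\,c_i\Bigl(1-\frac{\vp(t)}{\sqrt2}\Bigr)_+^2,\qquad
\Gamma(\M)=\max_{i}\max_{0\le t\le1}\Theta_i(t).
$$
\begin{itemize}
\item[(i)] As $v=|B|R^N\to\infty$,
\begin{equation}\label{eq:main}
\frac{SW_\M(v)}{SW_{\R^N}(v)}=1+\Gamma(\M)\,R^{2-N}+o(R^{2-N}).
\end{equation}
\item[(ii)] Let $a_N=2(N-1)W(0)/\mu$ and $b_N=(N-2)/\mu$. If all masses are nonnegative, then
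$$
\Gamma(\M)=\max_i\,(a_Nm_i+b_Nc_i).
$$
If $\M$ has one end, of mass $m\in\R$, then $\Gamma(\M)=a_N\max\{m,0\}$.
\item[(iii)] Suppose that $\Gamma(\M)>0$. Consider a sequence of domains $\Om$ with $|\Om|_g=|B|R^N\to\infty$ for which \eqref{eq:main} holds with $\mu_2(\Om)$ in place of $SW_\M(v)$. Then there are an end $E_i$ and $y\in B$ with $\Theta_i(|y|)=\Gamma(\M)$ such that, along a subsequence, $R^{-1}(\Om\cap E_i)$ converges in measure to $y+B$ and
$$
R^{-2}\,|\Om\setminus E_i|_g\to\frac{\cC_i}{\mu}\Bigl(1-\frac{\vp(|y|)}{\sqrt2}\Bigr)_+ .
$$
If $m_i\ge0$, then $y=0$.
\end{itemize}
\end{thm}

Let us comment on the two terms. The mass term is the global form of the effect found in \cite{FW}: the coefficient $\gamma_N$ is a negative multiple of $\int_BW$, see Remark~\ref{rem:gamma}. The capacity term has no local counterpart. It arises because the eigenfunctions of a centered ball vanish at the center. A volume of order $R^2$ can therefore be stored in the other ends almost without changing them. The store acts as a Helmholtz resonator, and its size is limited only by the requirement that its own eigenvalue be at least $\mu R^{-2}$.

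For instance, the catenoid in $\R^{N+1}$ has zero mass and nonpositive Ricci curvature, and yet $\Gamma>0$. So its profile exceeds the Euclidean one at all large volumes, although negative scalar curvature lowers the local profile.

The remainder in \eqref{eq:main} depends on $\M$. Our second main result is a bound in dimension three which holds at every volume, with a constant independent of the manifold.

\begin{thm}\label{th:2}
There is an absolute constant $C$ with the following property. Let $\M$ be an asymptotically flat $3$-manifold with $S\ge0$, and let $E$ be an end of mass $m$. Then there is an open set $\cG\subset\M$, which coincides with $E$ outside a compact set and satisfies $\mathcal H^2(\de\cG)\le Cm^2$, such that
\begin{equation}\label{eq:unif}
\mu_2(\Om)\le\Bigl(1+\frac{C\,m}{|\Om|_g^{1/3}}\Bigr)\,SW_{\R^3}(|\Om|_g)
\end{equation}
for every domain $\Om\subset\M$ with $|\Om\cap\cG|_g\ge\frac12|\Om|_g$.
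\end{thm}

Thus a domain which violates the Euclidean inequality, and which is not mostly hidden behind a surface of area $Cm^2$, forces a definite amount of mass. By Theorem~\ref{th:1} the order of the error in \eqref{eq:unif} is optimal. The condition on $\Om$ cannot be omitted, see Remark~\ref{rem:bubble}.

Theorem~\ref{th:1} also yields a comparison principle and a rigidity statement.

\begin{cor}\label{cor:1}
(i) Let $\M_1,\M_2$ be one-ended asymptotically flat $N$-manifolds with masses $0\le m(\M_1)<m(\M_2)$. Then $SW_{\M_1}(v)<SW_{\M_2}(v)$ for all large $v$.

(ii) Let $\M$ be an asymptotically flat $3$-manifold with $0\le S=O(|x|^{-q})$ for some $q>3$, and let $m=\max_im_i$. Then
$$
a_3\,m\le\Gamma(\M)\le(a_3+b_3)\,m .
$$
The first inequality is an equality exactly when $\M$ has one end. The second is an equality exactly when $\M$ is scalar-flat and conformal to $\R^3$ minus a finite set, as is the Schwarzschild manifold. In particular, if $SW_\M(v)\le SW_{\R^3}(v)$ for an unbounded set of volumes, then $\M$ is isometric to $\R^3$.
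\end{cor}

The closest earlier results concern other inequalities. Huisken \cite{Hu} proposed to read off the mass from the isoperimetric deficit of large regions. For centered coordinate balls this is verified in \cite{FST}. For arbitrary regions in one-ended $3$-manifolds with $S\ge0$ it is proved in \cite{JL,CESY}. Jauregui \cite{J} introduced the analogue for the isocapacitary inequality. Far-away balls make the isoperimetric mass nonnegative \cite{JLU}, and the same reason explains the positive part in Theorem~\ref{th:1}(ii). The removal of a region with small boundary in Theorem~\ref{th:2} is the form of stability for the positive mass theorem conjectured by Huisken and Ilmanen \cite{HI}. It was established by Dong and Song \cite{DS}, and in all dimensions by Wang and Zhang \cite{WZ}. Those theorems give closeness of the metrics. The point of \eqref{eq:unif} is that the error is linear in $m$, whereas a direct use of the closeness to the Euclidean metric that we work with would only give an error of order $\sqrt m$. We know of no earlier result relating Neumann eigenvalues of domains to the ADM mass.

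The upper bounds rest on Weinberger's trial functions \cite{We}, used in a Lagrangian whose positive part can be estimated independently of the domain. This makes a stability inequality unnecessary. The first variation of the Lagrangian is the linearized scalar curvature tested against $W$. An integration by parts of this kind is used for the isoperimetric deficit of off-center balls in \cite{Iso}. For the lower bound we follow \cite{FW} in using ellipsoids to undo the splitting of the multiple eigenvalue, and we attach resonators to them. Resonators are classical in spectral theory, see e.g.\ \cite{Be}. The proof of Theorem~\ref{th:2} starts from the mass inequality of Bray, Kazaras, Khuri and Stern \cite{BKKS}. The idea of cutting out the set where harmonic coordinates are far from isometric comes from \cite{DS}.

We do not prove that maximizers exist, and we do not find the best constant in \eqref{eq:unif}. We also do not know whether the condition on $\Om$ in Theorem~\ref{th:2} can be dropped when $\M$ contains no closed minimal surface.

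Section~\ref{s:pre} contains the facts about the Lagrangian, the mass and the capacity that we need. In Section~\ref{s:low} we estimate $\mu_2$ from below on suitable test domains. The matching upper bound is derived in Section~\ref{s:up}, and the uniform bound in Section~\ref{s:3d}. The main results are assembled in Section~\ref{s:proof}.

\section{Preliminaries and notation}\label{s:pre}

Integrals over subsets of $\M$ are taken with respect to $dv_g$. Those over subsets of $\R^N$ are taken with respect to Lebesgue measure, unless another measure is shown. The Euclidean metric is $\delta$, and $B_r=rB$. Radial functions are identified with their profiles.

On $(0,1)$ we have $\vp'>0$ and
\begin{equation}\label{eq:ode}
\vp''+\frac{N-1}t\vp'+\Bigl(\mu-\frac{N-1}{t^2}\Bigr)\vp=0,\qquad\vp(0)=\vp'(1)=0 .
\end{equation}
In our normalization, \cite[Lemma 2.1(ii)]{FW} states that
\begin{equation}\label{eq:phi1}
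(\mu-N+1)\,\vp(1)^2=2\mu .
\end{equation}
In particular $\vp(1)>\sqrt2$. Hence $\Theta_i(t)=0$ for $t\ge1$, and $\Gamma(\M)\ge0$. We define
$$
F(x)=\vp(|x|)\frac x{|x|},\qquad \ell=|\n F|^2-\mu|F|^2+2\mu\qquad\text{on }\R^N .
$$
The map $F$ is bounded and Lipschitz. Its components satisfy $\int_BF_aF_b=|B|\delta_{ab}$. Thus $\int_B|F|^2=\omega$ and $\int_B\ell=2\mu|B|$.

\begin{lem}\label{lem:ball}
(i) We have $\ell>0$ in $B$, $\ell<0$ outside $\overline B$, and $|\ell(x)|\ge c\min\{||x|-1|,1\}$ with $c>0$.

(ii) The function $W$ is strictly decreasing on $[0,1]$ and belongs to $C^{1,1}(\R^N)$. In $B$,
$$
T_{ij}:=\de_iF\cdot\de_jF-\tfrac12\ell\,\delta_{ij}=\Delta W\,\delta_{ij}-\de_{ij}W .
$$

(iii) There is $\nu>0$ such that $\int_BP_{ij}\,\de_iF_a\,\de_jF_b=\nu P_{ab}$ for every traceless symmetric matrix $P$.
\end{lem}

\begin{pf}
(i) For $t=|x|$ we have $|\n F|^2=\vp'^2+(N-1)\vp^2/t^2$. By \eqref{eq:phi1}, $\ell=(N-1)\vp(1)^2(t^{-2}-1)$ for $t\ge1$. On $(0,1]$, \eqref{eq:ode} gives
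$$
\ell'=-\frac{2(N-1)}t\Bigl(\vp'-\frac\vp t\Bigr)^2-4\mu\vp\vp'<0 .
$$

(ii) Since $(t^{N+1}(\vp/t)')'=-\mu t^N\vp<0$, we have $0\le\vp'<\vp/t$ on $(0,1]$. The function $p=\vp'^2-\ell/2$ satisfies
$$
p(1)=0,\qquad p'=\frac{N-1}t\Bigl(\frac{\vp^2}{t^2}-\vp'^2\Bigr)>0 .
$$
Differentiating \eqref{eq:W}, we get $W'=tp/(N-1)$. This is negative on $(0,1)$ and vanishes at $1$. The radial and tangential eigenvalues of $\Delta W\,\delta-\n^2W$ are
$$
\frac{N-1}tW'=\vp'^2-\frac\ell2,\qquad W''+\frac{N-2}tW'=p+\frac{tp'}{N-1}=\frac{\vp^2}{t^2}-\frac\ell2 .
$$
They are bounded, and they are also the radial and tangential eigenvalues of $T$.

(iii) We have $\de_iF_a=p_1\delta_{ia}+p_2x_ix_a/t^2$ with $p_1=\vp/t$ and $p_2=\vp'-\vp/t$. Averaging over spheres gives the formula with
$$
\nu=\int_B\Bigl(p_1^2+\frac2Np_1p_2+\frac2{N(N+2)}p_2^2\Bigr).
$$
This is positive because $|p_2|\le p_1$.
\end{pf}

\begin{rem}\label{rem:gamma}
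{\rm Let $X=\int_0^1t^{N+1}\vp'^2dt$. Then $\int_BW=|B|(1-X)/(N+2)$. Multiplying \eqref{eq:ode} by $t^{N+1}\vp$ and by $t^{N+2}\vp'$ and integrating, one finds $6X=2\mu+N^2+2-(N+2)\vp(1)^2$. Comparison with the formula in \cite[Theorem 1.1]{FW} gives $\gamma_N=-\frac1{\mu\omega}\int_BW$. So the sign of $\gamma_N$ follows from $W>0$.}
\end{rem}

For a Lipschitz symmetric tensor field $h$ we put $\cL(h)=-\int_BT_{ij}h_{ij}$. By Lemma~\ref{lem:ball}(ii),
\begin{equation}\label{eq:L}
\cL(h)=-\int_{\R^N}\de_iW\,(\de_jh_{ij}-\de_ih_{jj}).
\end{equation}
For a metric $\gamma$ on $\R^N$ we write $\ell_\gamma=|\n F|_\gamma^2-\mu|F|^2+2\mu$. The next lemma is the common source of our upper bounds.

\begin{lem}\label{lem:cal}
Let $\gamma=\delta+h$ be a Lipschitz metric on $\R^N$ with $\Lambda^{-1}\delta\le\gamma\le\Lambda\delta$. There are $C$ and $r_1$, depending only on $N$ and $\Lambda$, such that
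$$
\int_{\R^N}(\ell_\gamma)_+\,dv_\gamma\le2\mu|B|+\cL(h)+C\|h\|_{L^2(B_{r_1})}\|h\|_{H^1(B_{r_1})} .
$$
\end{lem}

\begin{pf}
Let $d=\ell_\gamma-\ell$, so that $|d|\le C|h|(1+|x|)^{-2}$. Let $A=\{|\ell|\le|d|\}$. By Lemma~\ref{lem:ball}(i),
$$
(\ell_\gamma)_+\le\ell_\gamma1_B+|d|\,1_A ,
$$
and $A\subset B_{r_1}$ for some $r_1\ge2$. In $B$ we have $\ell_\gamma\sqrt{\det\gamma}=\ell-T_{ij}h_{ij}+O(|h|^2)$, which accounts for the first term on the right.

On $A\cap B_{1/2}$ we have $|h|\ge c$, and so $|d|\le C|h|^2$. For a unit vector $e$ let $h^*(e)=\max_{1/2\le t\le r_1}|h(te)|$. If $te\in A$ and $t\ge\frac12$, then $|t-1|\le Ch^*(e)$. Hence $\int_{A\setminus B_{1/2}}|d|\le C\int_{\de B}(h^*)^2$. Finally,
$$
h^*(e)^2\le C\int_{1/2}^{r_1}(|h|^2+|h||\n h|)(te)\,dt,
$$
and the Cauchy--Schwarz inequality concludes the proof.
\end{pf}

Now let $\M$ be asymptotically flat. Decreasing $\tau$, we assume that $\frac{N-2}2<\tau<\frac{N-1}2$. For a given end we fix a smooth metric $\tilde g=\delta+h$ on $\R^N$ which equals $g$ for $|x|\ge r_0$. We use the same $r_0$ for all ends. For any tensor field $h$ on $\R^N$ we write
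$$
h_{R,y}(\xi)=h(R(\xi+y)).
$$

\begin{lem}\label{lem:mass}
Let $m$ be the mass of the end and let $r>0$. As $R\to\infty$, uniformly in $y\in\R^N$,
$$
\cL(h_{R,y})=\bigl(2(N-1)\omega\,m\,W(|y|)+o(1)\bigr)R^{2-N},
$$
$$
\|h_{R,y}\|_{L^2(B_r)}=O(R^{-\tau}),\qquad\|h_{R,y}\|_{H^1(B_r)}=O(R^{(2-N)/2}).
$$
\end{lem}

\begin{pf}
The function $\sigma=\de_{ij}h_{ij}-\Delta h_{ii}$ equals $S+O(|x|^{-2\tau-2})$ at infinity, so it is integrable. By the divergence theorem, $\int\sigma=2(N-1)\omega m$. From \eqref{eq:L} we get
$$
\cL(h_{R,y})=R^{2-N}\int W(|x/R-y|)\,\sigma(x)\,dx .
$$
Since $W$ is bounded and uniformly continuous, the first claim follows. The others hold because $|h|\le C|x|^{-\tau}$ with $2\tau<N$, and because $\n h\in L^2(\R^N)$.
\end{pf}

For $\rho\ge r_0$ let $K_\rho\subset\M$ be the compact connected region bounded by the spheres $\{|x|=\rho\}$ of all ends. Let $u_j(r)$ be the Euclidean mean of a function $u$ over $\{|x|=r\}\subset E_j$. Integration along rays gives
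\begin{equation}\label{eq:mean}
|u_j(r)-u_j(r')|^2\le Cr^{2-N}\int_{E_j\cap\{r<|x|<r'\}}|\n u|^2\qquad\text{for }r_0\le r<r' .
\end{equation}

\begin{lem}\label{lem:cap}
If $L\ge2$, then $\cC_i>0$ for all $i$. There are numbers $\kappa_{ij}=\kappa_{ji}\ge0$ with $\cC_i=\sum_{j\ne i}\kappa_{ij}$ such that, for every $\alpha>0$, all large $\rho$ and all $u\in H^1(K_\rho)$,
$$
\int_{K_\rho}|\n u|^2\ge(1-\alpha)\sum_{i<j}\kappa_{ij}\bigl(u_i(\rho)-u_j(\rho)\bigr)^2 .
$$
\end{lem}

\begin{pf}
The first claim follows from \eqref{eq:mean} and the Poincar\'e and trace inequalities on $K_{r_0}$.

For $z\in\R^L$ let $\cD(z)$ be the infimum of $\int_\M|\n u|^2$ over functions equal to $z_j$ far out in $E_j$, for every $j$. This is a nonnegative quadratic form which vanishes on constant vectors. Replacing $u$ by $|u|$ shows that $\cD(e_i+e_j)\le\cD(e_i-e_j)$ for $i\ne j$, so its off-diagonal entries are nonpositive. Hence $\cD(z)=\sum_{i<j}\kappa_{ij}(z_i-z_j)^2$ with $\kappa_{ij}\ge0$, and $\cC_i=\cD(e_i)$.

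Let $I=\int_{K_\rho}|\n u|^2$ and $J=\lfloor\frac12\log_2\rho\rfloor$. For some $r\in\{\rho/2,\dots,\rho/2^J\}$, the annuli $\{r<|x|<2r\}$ together carry energy at most $I/J$. Interpolate across them between $u$ and the constants $u_j(r)$. The Poincar\'e inequality on annuli gives $\cD((u_j(r))_j)\le(1+C/J)I$. By \eqref{eq:mean}, $|u_j(r)-u_j(\rho)|^2\le C\rho^{(2-N)/2}I$. The triangle inequality for $\sqrt\cD$ now gives the claim.
\end{pf}

\section{Expansion of $\mu_2$ for large ellipsoids with resonators}\label{s:low}

We fix an end and number it $E_1$. We write $m=m_1$, $\cC=\cC_1$ and $\kappa_j=\kappa_{1j}$.

\begin{pro}\label{pro:low}
Let $y\in B$ and $0<\theta<1$. Then, with $v=|B|R^N$,
$$
\liminf_{v\to\infty}R^{N-2}\Bigl(\frac{SW_\M(v)}{SW_{\R^N}(v)}-1\Bigr)\ge\frac1{\mu\omega}\Bigl[2(N-1)\omega\,m\,W(|y|)+\cC\,\theta\Bigl(2-\frac{\vp(|y|)^2}{1-\theta}\Bigr)\Bigr].
$$
\end{pro}

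\begin{pf}
In the proof $R$ is a large parameter, $\e=R^{2-N}$ and $\beta=\cC\theta/(1-\theta)$. Note that $\e\le R^{-\tau}$ and $R^{-2\tau}=o(\e)$. Fix $\vartheta>0$. We shall choose a small $\alpha>0$, then a large $\rho$, and then let $R\to\infty$. Constants without subscripts do not depend on these three parameters.

\emph{Step 1: the domains.} For a symmetric tensor field $k$ on $B$ define the symmetric matrix
$$
Z(k)_{ab}=\int_B\Bigl(-k_{ij}\de_iF_a\de_jF_b+\tfrac12(\tr k)(\n F_a\cdot\n F_b-\mu F_aF_b)\Bigr).
$$
Then $\tr Z(k)=\cL(k)-\mu\int_B\tr k$. By Lemma~\ref{lem:ball}(iii), $Z(2P)=-2\nu P$ for constant traceless $P$. Put
$$
Y=Z(h_{R,y})-\beta\e\,F(y)\otimes F(y),\qquad P=\frac1{2\nu}\Bigl(Y-\frac{\tr Y}N\,\mathrm{Id}\Bigr),\qquad k=2P+h_{R,y}.
$$
Both $Y$ and $P$ are $O(R^{-\tau})$, and
\begin{equation}\label{eq:scalar}
Z(k)-\beta\e\,F(y)\otimes F(y)=\frac{\tr Y}N\,\mathrm{Id}.
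\end{equation}
Let $\Phi(\xi)=R(\mathrm{Id}+P)(\xi+y)$. For large $R$ the ellipsoid $\Phi(B)$ contains $B_{(1-|y|)R/2}$. Let $\Om_R$ be the interior of the union of
\begin{itemize}
\item the region $K_\rho$ and the set $\Phi(B)\setminus B_\rho\subset E_1$;
\item for $j\ge2$, the shell $D_j=\{\rho\le|x|<r_j\}\subset E_j$ with $|D_j|_g=\theta\kappa_jR^2/\mu$.
\end{itemize}
Note that $r_j=O(R^{2/N})$.

Put $\eta(\xi)=(1+R|\xi+y|)^{-\tau}$. On $B$ we have $R^{-\tau}\le C\eta$, and $\int_B\eta^2=O(R^{-2\tau})$. By \eqref{eq:AF}, the metric $\gamma=R^{-2}\Phi^*\tilde g$ satisfies $\gamma=\delta+k+O(\eta^2)$ on $B$. Therefore
\begin{equation}\label{eq:vol}
R^{-N}|\Om_R|_g=|B|+\frac12\int_B\tr h_{R,y}+\frac{\theta\,\cC}\mu\,\e+o(\e).
\end{equation}
We claim that, for large $R$,
\begin{equation}\label{eq:claim}
R^2\mu_2(\Om_R)\ge\lambda:=\mu+\frac{\tr Y}\omega-\vartheta\e .
\end{equation}

\emph{Step 2: reduction to a form on $B$.} Let $u\in H^1(\Om_R)$ and $z_j=u_j(\rho)$. For $j\ge2$, the Poincar\'e inequality on spheres and \eqref{eq:mean} give
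$$
\int_{D_j}(u-z_j)^2\le C\bigl(r_j^2+\rho^{2-N}|D_j|_g\bigr)\int_{D_j}|\n u|^2 .
$$
Since $\lambda\to\mu$, it follows for large $\rho$ and $R$ that
$$
\lambda R^{-2}\int_{D_j}u^2\le(1+2\alpha)\theta\kappa_jz_j^2+\int_{D_j}|\n u|^2 .
$$
For large $R$ the Poincar\'e inequality on $K_\rho$ gives $\lambda R^{-2}\int_{K_\rho}u^2\le\alpha z_1^2+\alpha\int_{K_\rho}|\n u|^2$. Together with Lemma~\ref{lem:cap}, these estimates show that
\begin{align*}
\int_{K_\rho\cup\bigcup_jD_j}&\bigl(|\n u|^2-\lambda R^{-2}u^2\bigr)\\
&\ge\alpha\int_{K_\rho}|\n u|^2-\alpha z_1^2+\sum_{j\ge2}\kappa_j\bigl[(1-3\alpha)(z_j-z_1)^2-(1+2\alpha)\theta z_j^2\bigr]\\
&\ge\alpha\int_{K_\rho}|\n u|^2-\beta_\alpha z_1^2 .
\end{align*}
The last step is a minimization over $z_2,\dots,z_L$, and $\beta_\alpha\to\beta$ as $\alpha\to0$.

Next we extend $u$ from $\Phi(B)\setminus B_\rho$ to a function $\tilde u\in H^1(\Phi(B))$. We use a linear extension operator acting on the values of $u$ in $\{\rho/2<|x|<\rho\}\subset E_1$. By scaling, it can be chosen so that $\int_{B_\rho}|\n\tilde u|^2_{\tilde g}dv_{\tilde g}\le C_0\int_{K_\rho}|\n u|^2$ with $C_0\ge1$ independent of $\rho$. For $w=\tilde u\circ\Phi$ we obtain
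\begin{equation}\label{eq:q}
\e\int_{\Om_R}\bigl(|\n u|^2-\lambda R^{-2}u^2\bigr)\ge q(w):=\int_B\bigl(\chi|\n w|_\gamma^2-\lambda w^2\bigr)dv_\gamma-\beta_\alpha\e\,\bar w^2 .
\end{equation}
Here $\chi=\alpha/C_0$ on $\Phi^{-1}(B_\rho)$ and $\chi=1$ elsewhere, and $\bar w$ is the mean of $w\circ\Phi^{-1}$ over $\de B_\rho$. We apply \eqref{eq:mean} with $r=\rho$ and average over $r'$ between $(1-|y|)R/4$ and $(1-|y|)R/2$. This yields
\begin{equation}\label{eq:trace}
\e\,\bar w^2\le C\rho^{2-N}\|w\|_{H^1(B)}^2\qquad\text{for all }w\in H^1(B).
\end{equation}

\emph{Step 3: positivity of $q$.} Let $w\in H^1(B)$ with $\int_Bw=0$. Write $w=f+w'$, where $f=e\cdot F$ with $e\in\R^N$, and $w'$ is orthogonal in $L^2(B)$ to $1,F_1,\dots,F_N$.

We have $\bar f=-e\cdot F(y)+o(1)|e|$, and $\chi\ne1$ only on a set of measure $O(R^{-N})$. Expanding $\gamma$ and using \eqref{eq:scalar}, we get
$$
q(f)=\vartheta|B|\,\e|e|^2-(\beta_\alpha-\beta)\,\e\,(e\cdot F(y))^2+o(\e)|e|^2\ge\tfrac12\vartheta|B|\,\e|e|^2 ,
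$$
provided $\alpha$ is small and $R$ is large. This fixes $\alpha$.

Since $\int_B(\n f\cdot\n w'-\mu fw')=0$, the bound \eqref{eq:trace} gives
$$
|q(f,w')|\le\bigl(CR^{-\tau}+C_\rho R^{-N/2}+C\rho^{(2-N)/2}\sqrt\e\,\bigr)|e|\,\|w'\|_{H^1}.
$$
The first two terms in the bracket are $o(\sqrt\e)$.

Let $\mu^+>\mu$ be the next Neumann eigenvalue of $B$. The coefficients of $\int_B\chi|\n w'|^2_\gamma dv_\gamma$ are elliptic, with a constant independent of $\rho$ and $R$. As $R\to\infty$, $\chi\to1$ and $\gamma\to\delta$ boundedly, and locally uniformly away from the point $-y$. By Rellich's theorem and weak lower semicontinuity,
$$
\liminf_{R\to\infty}\ \inf_{w'}\frac{\int_B\chi|\n w'|_\gamma^2dv_\gamma}{\int_Bw'^2dv_\gamma}\ge\mu^+ .
$$
With \eqref{eq:trace} it follows that $q(w')\ge c_\alpha\|w'\|^2_{H^1}$ for large $\rho$ and $R$, where $c_\alpha>0$ does not depend on $\rho$.

The three estimates give $q(f,w')^2\le q(f)q(w')$ if $\rho$, and then $R$, is large enough. Hence $q(w)\ge0$. So the left side of \eqref{eq:q} is nonnegative on a subspace of $H^1(\Om_R)$ of codimension at most one. By the min-max principle, \eqref{eq:claim} holds.

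\emph{Step 4: conclusion.} We have $\tr Y=\cL(h_{R,y})-\mu\int_B\tr h_{R,y}-\beta\e\vp(|y|)^2$. When \eqref{eq:vol} and \eqref{eq:claim} are combined, the integrals of $\tr h_{R,y}$ cancel, and we find
$$
\mu_2(\Om_R)\Bigl(\frac{|\Om_R|_g}{|B|}\Bigr)^{2/N}\ge\mu+\frac1\omega\Bigl[\cL(h_{R,y})+\e\bigl(2\theta\,\cC-\beta\vp(|y|)^2\bigr)\Bigr]-\vartheta\e-o(\e).
$$
The volume of $\Om_R$ is continuous in $R$ and asymptotic to $|B|R^N$, so it takes every large value. The assertion follows from Lemma~\ref{lem:mass} on letting $\vartheta\to0$.
\end{pf}

\section{An upper bound for $\mu_2$ at large volume}\label{s:up}

In this section $\Om$ runs through a sequence of domains, whose index we suppress, such that
\begin{equation}\label{eq:seq}
|\Om|_g=|B|R^N\to\infty,\qquad\mu_2(\Om)\ge\mu R^{-2}.
\end{equation}
Put $\rho=R^{1/N}$, so that $|K_{2\rho}|_g=O(R)=o(R^2)$. After passing to a subsequence and renumbering the ends, $E_1$ contains at least the fraction $1/L$ of the volume of $\Om\setminus K_\rho$. Again we write $m=m_1$ and $\cC=\cC_1$. Choose Lipschitz functions $\phi=\phi_R$ with values in $[0,1]$ such that
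$$
\phi=0\ \text{ on }E_1\setminus K_\rho,\qquad\phi=1\ \text{ on }E_j\setminus K_\rho\ \ (j\ge2),\qquad\int_\M|\n\phi|^2\to\cC .
$$
We will use an elementary consequence of the variational characterization of $\mu_2$. If a function $u$ equals $0$ on a subset of $\Om$ of volume $V_0$ and $1$ on a subset of volume $V_1$, then
\begin{equation}\label{eq:var}
\mu_2(\Om)\,\frac{V_0V_1}{V_0+V_1}\le\int_\Om|\n u|^2 .
\end{equation}

\begin{lem}\label{lem:store}
Along a subsequence, $\mu R^{-2}|\Om\setminus E_1|_g\to\theta\,\cC$ for some $\theta\in[0,1]$. If $L=1$, we may take $\theta=0$.
\end{lem}

\begin{pf}
Apply \eqref{eq:var} to $\phi$, where $V_0$ and $V_1$ are the volumes of the parts of $\Om\setminus K_\rho$ in $E_1$ and in the other ends. Since $V_0\ge(V_0+V_1)/L$, we first get $V_1=O(R^2)$. Hence $V_0/(V_0+V_1)\to1$, and so $\mu R^{-2}V_1\le\cC+o(1)$. Finally, $|\Om\setminus E_1|_g=V_1+o(R^2)$.
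\end{pf}

\begin{pro}\label{pro:up}
For every $s\ge1$ there are points $y=y_R\in\R^N$ such that the symmetric difference of $R^{-1}(\Om\cap E_1)$ and $y+B$ has measure tending to $0$, and
\begin{equation}\label{eq:up}
\omega R^{N-2}\bigl(R^2\mu_2(\Om)-\mu\bigr)\le2(N-1)\omega\,m\,W(|y|)+\cC\Bigl[2\theta+\bigl((s-1)^2-\theta s^2\bigr)\vp(|y|)^2\Bigr]+o(1).
\end{equation}
\end{pro}

\begin{pf}
Cutting off the coordinates of $E_1$, we obtain a map $X:\M\to\R^N$ with $|\n X|\le C$. It equals $x$ on $E_1\setminus K_{2\rho}$ and vanishes outside $E_1\setminus K_\rho$. Consider
$$
f_y=F(X/R-y)+(s-1)\,\phi\,F(-y).
$$
As $|y|\to\infty$, $f_y+\vp(1)(1+(s-1)\phi)y/|y|\to0$ uniformly on $\Om$. So $y\cdot\int_\Om f_y<0$ for large $|y|$. By Brouwer's theorem there is $y$ with $\int_\Om f_y=0$. For $f=f_y$ the variational characterization of $\mu_2$ gives
\begin{equation}\label{eq:ray}
\bigl(\mu_2(\Om)-\mu R^{-2}\bigr)\int_\Om|f|^2\le\int_\Om\Bigl(|\n f|^2-\mu R^{-2}|f|^2+2\mu R^{-2}\Bigr)-2\mu|B|R^{N-2}.
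\end{equation}

Let $\Om'=(\Om\cap E_1)\setminus K_{2\rho}$. We first estimate the part of the integral on the right over $\Om\setminus\Om'$. The gradients $\n X$ and $\n\phi$ are supported in essentially disjoint sets, and $|K_{2\rho}|_g=o(R^2)$. In the other ends we have $f=sF(-y)$ outside $K_\rho$. By Lemma~\ref{lem:store}, this part is therefore at most
$$
(s-1)^2\vp(|y|)^2\,\cC+\theta\,\cC\bigl(2-s^2\vp(|y|)^2\bigr)+o(1).
$$

Put $\gamma=\delta+h_{R,y}$ and $V=R^{-1}\Om'-y$. The part over $\Om'$ equals
$$
R^{N-2}\int_V\ell_\gamma\,dv_\gamma=R^{N-2}\Bigl(\int_{\R^N}(\ell_\gamma)_+dv_\gamma-D\Bigr),\qquad D=\int_{V\triangle\{\ell_\gamma>0\}}|\ell_\gamma|\,dv_\gamma .
$$
By Lemmas~\ref{lem:cal} and \ref{lem:mass}, and because $\tau>(N-2)/2$,
$$
R^{N-2}\int_{\R^N}(\ell_\gamma)_+dv_\gamma\le2\mu|B|R^{N-2}+2(N-1)\omega\,m\,W(|y|)+o(1).
$$
Consequently
$$
\bigl(\mu_2(\Om)-\mu R^{-2}\bigr)\int_\Om|f|^2+R^{N-2}D
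$$
is at most the right side of \eqref{eq:up}, which is bounded. Both summands are nonnegative, so $D\to0$. Moreover $\ell_\gamma-\ell\to0$ uniformly outside the ball of radius $R^{-1/2}$ about $-y$. Lemma~\ref{lem:ball}(i) now shows that $|V\triangle B|\to0$. In particular $\int_\Om|f|^2\ge(\omega-o(1))R^N$, and \eqref{eq:up} follows.
\end{pf}

\section{A uniform upper bound in dimension three}\label{s:3d}

In this section $N=3$, $S\ge0$, and $E$ is an end of mass $m>0$. \emph{All constants are absolute.}

We use the following result of Bray, Kazaras, Khuri and Stern \cite[Theorem 1.2 and Section 3.2]{BKKS}. There is a closed region $\M_{ext}\subset\M$ which coincides with $E$ outside a compact set and has compact, possibly empty, boundary. On it there are harmonic functions $u^1,u^2,u^3$ with zero Neumann data. They form an asymptotically flat chart $U=(u^1,u^2,u^3)$ near infinity and satisfy
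\begin{equation}\label{eq:BKKS}
\int_{\M_{ext}}\Bigl(\frac{|\n^2u^a|^2}{|\n u^a|}+S\,|\n u^a|\Bigr)\le16\pi m,\qquad a=1,2,3 .
\end{equation}
In particular $U:\M_{ext}\to\R^3$ is proper, and points of large norm have exactly one preimage.

Let $Q$ be the Frobenius norm of the matrix $(\langle\n u^a,\n u^b\rangle-\delta^{ab})$. Then $Q\to0$ at infinity. On $\de\M_{ext}$ we have $Q\ge1$, because the three gradients are tangent to the boundary. On $\{Q<\frac12\}$ the map $U$ is a local diffeomorphism, with $dU$ and its inverse bounded by absolute constants. By \eqref{eq:BKKS},
\begin{equation}\label{eq:good}
\int_{\{Q<1/2\}}\bigl(|\n^2U|^2+|\n Q|^2+S\bigr)\le Cm .
\end{equation}

\begin{lem}\label{lem:cut}
There are an open set $\cO\subset\{Q<\frac14\}$ on which $U$ is injective, and a Lipschitz function $\Psi:\M\to[0,1]$ with support in $\cO$, equal to $1$ far out in $E$, such that the following holds. The function $\psi=\Psi\circ(U|_\cO)^{-1}$, extended by zero, is Lipschitz on $\R^3$, and
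\begin{equation}\label{eq:psi}
\int_{\R^3}|\n\psi|^2\le Cm,\qquad\int_{\{\psi\le7/8\}}|\n\psi|\le Cm^2 .
\end{equation}
\end{lem}

\begin{pf}
Let $\chi=\min\{1,(3-8Q)_+\}$ and
$$
n(x)=\sum_{U(p)=x}\chi(p)^2\qquad\text{for }x\in\R^3 .
$$
The map $U$ is proper and is a local diffeomorphism near the support of $\chi$. So the sum is locally finite and $n$ is locally Lipschitz. Moreover $n=1$ near infinity. By the Cauchy--Schwarz inequality, $|\n n(x)|^2\le Cn(x)\sum_{U(p)=x}|\n\chi(p)|^2$. The area formula and \eqref{eq:good} give $\int_{\{n<2\}}|\n n|^2\le Cm$.

Let $\cO=\{Q<\frac14,\ n\circ U<2\}$. Since $\chi=1$ on $\cO$, the map $U$ is injective there. Define
$$
\Psi=\min\{1,\ (2-16Q)_+,\ (6-4\,n\circ U)_+\}
$$
on $\M_{ext}$, and $\Psi=0$ elsewhere. Its support is a closed subset of $\M$ contained in $\cO$. By properness, the image of the support is closed in $\R^3$. Hence $\psi$ is Lipschitz, and the first bound in \eqref{eq:psi} holds. As $1-\psi$ has compact support, the Sobolev inequality gives $|\{\psi\le\frac78\}|\le C\|1-\psi\|_{L^6}^6\le Cm^3$. The second bound follows by the Cauchy--Schwarz inequality.
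\end{pf}

For $j=1,2,3$ let $\Psi_j=\min\{1,(4\Psi-j+1)_+\}$, and define $\psi_j$ from $\psi$ in the same way. Thus $\Psi_j$ passes from $0$ to $1$ while $\Psi$ passes from $\frac{j-1}4$ to $\frac j4$. In the chart $U|_\cO$ write $g=\delta+k$. We define a Lipschitz metric on all of $\R^3$ by
$$
\delta+h,\qquad h=\psi_1k .
$$
It lies between $\frac12\delta$ and $2\delta$, and it equals $g$ where $\psi\ge\frac14$.

\begin{lem}\label{lem:lin}
For $R\ge m$, $y\in\R^3$ and $\gamma=\delta+h_{R,y}$, we have
$$
\int_{\R^3}(\ell_\gamma)_+dv_\gamma\le2\mu|B|+C\,\frac mR .
$$
\end{lem}

\begin{pf}
By \eqref{eq:good}, $\int_{U(\cO)}(|\de k|^2+S)\le Cm$. With \eqref{eq:psi} this gives $\|\n h\|_{L^2}^2\le Cm$. Since $h\to0$ at infinity, $\|h\|_{L^6}^2\le Cm$. By H\"older's inequality,
\begin{equation}\label{eq:hL2}
\|h\|^2_{L^2(B')}\le CmR^2\qquad\text{for every ball $B'$ of radius }r_1R .
\end{equation}
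Thus $\|h_{R,y}\|^2_{H^1(B_{r_1})}\le Cm/R$. In view of Lemma~\ref{lem:cal}, it remains to show that $R\,\cL(h_{R,y})\le Cm$.

On $U(\cO)$ the scalar curvature has the usual divergence structure
$$
S\sqrt{\det g}=\de_iY^i+O(|\de k|^2),
$$
where
$$
Y^i=\sqrt{\det g}\,\bigl(g^{jl}\Gamma^i_{jl}-g^{ij}\Gamma^l_{jl}\bigr)=\de_jk_{ij}-\de_ik_{jj}+O(|k||\de k|).
$$
Hence $\de_jh_{ij}-\de_ih_{jj}=\psi_1Y^i+O(|h||\de k|+|\n\psi_1|)$. Let $W_R(x)=W(|x/R-y|)$. This function is supported in a ball of radius $R$, and $|W_R|+R|\n W_R|\le C$. By \eqref{eq:L}, \eqref{eq:psi} and \eqref{eq:hL2},
\begin{align*}
R\,\cL(h_{R,y})&=-\int\de_iW_R\,(\de_jh_{ij}-\de_ih_{jj})\\
&\le\int W_R\bigl(\psi_1\de_iY^i+Y^i\de_i\psi_1\bigr)+\frac CR\,(mR+m^2).
\end{align*}
The last integral is at most $C\int_{U(\cO)}(S+|\de k|^2+|\n\psi_1|^2)\le Cm$.
\end{pf}

\begin{pro}\label{pro:3d}
Let $\Om\subset\M$ be a domain of volume $|B|R^3$, at least half of which lies in $\{\Psi\ge\frac34\}$. Then $R^2\mu_2(\Om)\le\mu+Cm/R$.
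\end{pro}

\begin{pf}
Let $f_y=\Psi_2\,F(U/R-y)$, extended by zero to $\M$. Since $\int_\Om\Psi_2>0$, Brouwer's theorem gives, as before, a point $y$ such that $f=f_y$ has mean zero on $\Om$. Put $\Om_1=\Om\cap\{\Psi\ge\frac12\}$ and $\Om_2=\Om\setminus\Om_1$.

The map $U$ is injective on $\Om_1$, so $U(\Om_1)$ has Lebesgue measure at least $cR^3$. Since $\vp$ is nondecreasing and positive on $(0,\infty)$, it follows that
\begin{equation}\label{eq:den}
\int_\Om|f|^2\ge cR^3 .
\end{equation}
We also have $|\n f|^2\le C|\n\Psi_2|^2+CR^{-2}$, and hence $\int_\Om|\n f|^2\le C(m+R)$. This proves the assertion when $R\le m$.

Now let $R>m$. We may assume that $\mu_2(\Om)\ge\mu R^{-2}$. The function $\Psi_3$ vanishes on $\Om_2$ and equals $1$ on at least half of $\Om$. So \eqref{eq:var} and \eqref{eq:psi} give $|\Om_2|_g\le CmR^2$. The part over $\Om_2$ of the integral on the right of \eqref{eq:ray} is therefore at most
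$$
C\int_\M|\n\Psi_2|^2+CR^{-2}|\Om_2|_g\le Cm .
$$
On $\Om_1$ we have $\Psi_2=1$ and $g=\delta+h$. Using again the injectivity of $U$, the part over $\Om_1$ is at most $R\int(\ell_\gamma)_+dv_\gamma$. By Lemma~\ref{lem:lin} this is at most $2\mu|B|R+Cm$. Thus $(\mu_2(\Om)-\mu R^{-2})\int_\Om|f|^2\le Cm$, and \eqref{eq:den} completes the proof.
\end{pf}

\begin{rem}\label{rem:bubble}
{\rm Some restriction on $\Om$ is necessary. For $\eta>0$ consider on $\R^3$ the metric
$$
\Bigl(1+\frac m2\,(|x|^2+\eta^2)^{-1/2}\Bigr)^4\delta .
$$
It has positive scalar curvature and mass $m$. As $\eta\to0$, the domain $\{|x|<\eta\}$ has volume tending to infinity and converges, after rescaling, to a round hemisphere. For the hemisphere, $\mu_2|\Om|^{2/3}=3\pi^{4/3}\approx13.8$, while $\mu|B|^{2/3}\approx11.3$.}
\end{rem}

\section{Proof of the main results}\label{s:proof}

\noindent{\sc Proof of Theorem~\ref{th:1}.}
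For $p\ge0$ an elementary computation gives
\begin{equation}\label{eq:opt}
\sup_{0<\theta<1}\theta\Bigl(2-\frac{p^2}{1-\theta}\Bigr)=(\sqrt2-p)_+^2 .
\end{equation}
A value $\theta\in[0,1)$ attains this bound only if $\theta=(1-p/\sqrt2)_+$. Note also that
$$
\mu\omega\,\Theta_i(t)=2(N-1)\omega\,m_iW(t)+\cC_i\,(\sqrt2-\vp(t))_+^2 .
$$
We take the supremum over $\theta$, $y$ and the ends in Proposition~\ref{pro:low}. Since each $\Theta_i$ is continuous, this gives the lower bound in \eqref{eq:main}.

For the upper bound it suffices to consider sequences satisfying \eqref{eq:seq}, because $\Gamma(\M)\ge0$. We apply Lemma~\ref{lem:store} and Proposition~\ref{pro:up}, and write $p=\vp(|y|)$. If $\theta<1$, we choose $s=1/(1-\theta)$. The square bracket in \eqref{eq:up} is then
$$
\theta\Bigl(2-\frac{p^2}{1-\theta}\Bigr)\le(\sqrt2-p)_+^2 .
$$
If $\theta=1$, the bracket is
$$
2-(2s-1)p^2\le(\sqrt2-p)_+^2+\frac1s ,
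$$
and we let $s\to\infty$ after $R\to\infty$. In both cases
$$
\limsup R^{N-2}\Bigl(\frac{R^2\mu_2(\Om)}\mu-1\Bigr)\le\sup_{t\ge0}\Theta_1(t)\le\Gamma(\M)
$$
along the subsequence. This proves (i).

Part (ii) holds because $W$ and $(\sqrt2-\vp)_+^2$ are nonincreasing and vanish at $t=1$.

A sequence as in (iii) eventually satisfies \eqref{eq:seq}. By the convergence in measure, the points $y_R$ belonging to two values of $s$ differ by $o(1)$. If $|y_R|\ge1$ along a subsequence, then with the above choices of $s$ the right side of \eqref{eq:up} is at most $o(1)$. This contradicts $\Gamma(\M)>0$. So we may assume that $y_R\to y$.

If $\theta<1$, equality must hold in all the estimates above. Thus $\Theta_1(|y|)=\Gamma(\M)$ and, when $\cC>0$, $\theta=(1-\vp(|y|)/\sqrt2)_+$. If $\theta=1$, then $\cC>0$, and letting $s\to\infty$ in \eqref{eq:up} forces $y=0$. The same two conclusions follow. In both cases $|y|<1$, because $\Theta_1(|y|)>0$. Lemma~\ref{lem:store} gives the limit of $R^{-2}|\Om\setminus E_1|_g$. Finally, if $m_1\ge0$ and $\Theta_1\not\equiv0$, then $t=0$ is the only maximum point of $\Theta_1$.
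\hfill\rule{2mm}{2mm}\medskip

\noindent{\sc Proof of Theorem~\ref{th:2}.}
By the positive mass theorem \cite{SY}, see also \cite[Theorem 1.1]{BKKS}, we have $m\ge0$, and $m=0$ only for $\R^3$. In that case we take $\cG=\R^3$ and use \cite{We}.

Let $m>0$. By \eqref{eq:psi} and the coarea formula, there is $t\in(\frac34,\frac78)$ with $\mathcal H^2(\{\Psi=t\})\le Cm^2$. The set $\cG=\{\Psi>t\}$ is open, coincides with $E$ outside a compact set, and has its boundary in $\{\Psi=t\}$. Inequality \eqref{eq:unif} follows from Proposition~\ref{pro:3d}.
\hfill\rule{2mm}{2mm}\medskip

\noindent{\sc Proof of Corollary~\ref{cor:1}.}
Part (i) is immediate from Theorem~\ref{th:1}. In (ii), the positive mass theorem and Theorem~\ref{th:1}(ii) give $\Gamma(\M)=\max_i(a_3m_i+b_3c_i)$.

If $L=1$, this equals $a_3m$. It then equals $(a_3+b_3)m$ exactly when $\M$ is flat, and $\R^3$ is the only one-ended manifold of the type described.

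If $L\ge2$, Lemma~\ref{lem:cap} shows that $\Gamma(\M)>a_3m$. Bray's theorem \cite[Theorem 8]{Br} states that every end of such a manifold satisfies $m_i\ge c_i$, with equality if and only if $\M$ is scalar-flat and conformal to $\R^3$ minus finitely many points. This gives the upper bound and its equality case.

Finally, if $SW_\M(v)\le SW_{\R^3}(v)$ for an unbounded set of volumes, then $\Gamma(\M)=0$. Hence $m=0$, and $\M$ is Euclidean.
\hfill\rule{2mm}{2mm}

\begin{thebibliography}{99}

\bibitem{AS} A.~R. Aithal, G. Santhanam, Sharp upper bound for the first non-zero Neumann eigenvalue for bounded domains in rank-1 symmetric spaces. Trans. Amer. Math. Soc. 348 (1996), 3955--3965.

\bibitem{AB} M.~S. Ashbaugh, R.~D. Benguria, Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of constant curvature. J. London Math. Soc. 52 (1995), 402--416.

\bibitem{Ba} R. Bartnik, The mass of an asymptotically flat manifold. Comm. Pure Appl. Math. 39 (1986), 661--693.

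\bibitem{Be} J.~T. Beale, Scattering frequencies of resonators. Comm. Pure Appl. Math. 26 (1973), 549--563.

\bibitem{Br} H.~L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem. J. Differential Geom. 59 (2001), 177--267.

\bibitem{BKKS} H.~L. Bray, D.~P. Kazaras, M.~A. Khuri, D.~L. Stern, Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds. J. Geom. Anal. 32 (2022); arXiv:1911.06754.

\bibitem{CESY} O. Chodosh, M. Eichmair, Y. Shi, H. Yu, Isoperimetry, scalar curvature, and mass in asymptotically flat Riemannian 3-manifolds. Comm. Pure Appl. Math. 74 (2021), 865--905.

\bibitem{CM} B. Colbois, D. Maerten, Eigenvalues estimate for the Neumann problem of a bounded domain. J. Geom. Anal. 18 (2008), 1022--1032.

\bibitem{DS} C. Dong, A. Song, Stability of Euclidean 3-space for the positive mass theorem. Invent. Math. 239 (2025), 287--319.

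\bibitem{FW} M.~M. Fall, T. Weth, Sharp local estimates for the Szeg\"o-Weinberger profile in Riemannian manifolds. Calc. Var. Partial Differential Equations 51 (2014), 217--242.

\bibitem{FST} X.-Q. Fan, Y. Shi, L.-F. Tam, Large-sphere and small-sphere limits of the Brown-York mass. Comm. Anal. Geom. 17 (2009), 37--72.

\bibitem{Hu} G. Huisken, An isoperimetric concept for mass and quasilocal mass. Oberwolfach Rep. 3 (2006), 87--88.

\bibitem{HI} G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality. J. Differential Geom. 59 (2001), 353--437.

\bibitem{Iso} Isoperimetry for asymptotically flat $n$-manifolds with positive mass. Preprint, arXiv:2612.33096.

\bibitem{J} J.~L. Jauregui, ADM mass and the capacity-volume deficit at infinity. arXiv:2002.08941.

\bibitem{JL} J.~L. Jauregui, D.~A. Lee, Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass. J. Reine Angew. Math. 756 (2019), 227--257.

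\bibitem{JLU} J.~L. Jauregui, D.~A. Lee, R. Unger, A note on Huisken's isoperimetric mass. arXiv:2408.08871.

\bibitem{SY} R. Schoen, S.-T. Yau, On the proof of the positive mass conjecture in general relativity. Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{Sz} G. Szeg\"o, Inequalities for certain eigenvalues of a membrane of given area. J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{WZ} G. Wang, Y. Zhang, Stability of the Riemannian positive mass theorem in all dimensions. Preprint, arXiv:2609.01540.

\bibitem{We} H.~F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem. J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}
\end{document}
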